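\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Lutz twist and transverse surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding, Geiges and Stipsicz showed that two contact $(+1)$-surgeries, on a
Legendrian knot and on its push-off with two up-zigzags, produce a simple Lutz
twist. We give a direct proof in cylindrical coordinates. It uses neither the
classification of overtwisted contact structures nor any homotopy invariant of
plane fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $(Y,\xi)$ be a contact $3$-manifold; all contact structures in this note
are positive and cooriented. Near a transverse knot, the contact planes rotate
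as one moves radially outwards. A simple Lutz twist increases the angle of this
rotation by~$\pi$.

Ding and Geiges~\cite[Section~6]{dige04} observed that this operation can be
achieved by two contact $(+1)$-surgeries, cf.~\cite{etho02}. An explicit
Legendrian link for these surgeries was found by Ding, Geiges and
Stipsicz~\cite{dgs05}. Their proof identifies the surgered manifold, locates an
overtwisted disc, computes the first Chern class and the $d_3$-invariant in test
cases, matches two sign conventions for the latter, and appeals to Eliashberg's
classification of overtwisted contact structures~\cite{elia89}. Ozbagci and
Pamuk~\cite{ozpa09} treat the full Lutz twist by the same method.

The purpose of this note is to show that the additional rotation can be seen
directly. In suitable coordinates, the first surgery contributes the angle
$\pi/4$, and the second one the remaining~$3\pi/4$. One substitution then
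identifies the surgered manifold together with its contact structure. Apart from
the facts that make the surgered contact structure well defined, we use only
elementary contact topology (Gray stability, with the neighbourhood and isotopy
extension theorems, see~\cite[Chapter~2]{geig08}) and the tightness of the
standard contact structure on~$\R^3$~\cite{benn83}.

The idea of trading a contact surgery for a surgery on a transverse push-off is
not ours. For contact $(-1)$-surgery it is due to Gay~\cite{gay02}, see also
Baldwin and Etnyre~\cite{baet13}. For contact $(+1)$-surgery it is due to
Conway~\cite[Section~2]{conw19}, whose work is the closest to the argument given
here. He also combined it with the invariance of the transverse push-off under
negative stabilisation, in order to reprove a theorem of Lisca and
Stipsicz~\cite{list11}. Step~(1) below proves Conway's proposition by carrying
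out his tightness argument in explicit coordinates. What we add are these
coordinates, and their use in steps (2) and~(3) to locate the second surgery and
to compose it with the first.

\section{The Lutz twist and the partial twist}

Write $S^1=\R/2\pi\Z$, and let $(\theta,w)$, $w=re^{i\varphi}$, be coordinates
on the solid torus $S^1\times D^2_\delta$. An \emph{angle function} is a smooth
function $a$ of $r^2$ with everywhere positive derivative. Put
\[ \alpha_a=\cos a\,d\theta+\sin a\,d\varphi . \]
A \emph{chart} about a positively transverse knot $T$ is an identification of a
tubular neighbourhood with $S^1\times D^2_\delta$ such that $T=\{r=0\}$ and
$\xi$ is defined by $\alpha_a$, for an angle function with $a(0)=0$. The
neighbourhood theorem provides a chart with $a=\arctan r^2$, where $\xi$ is the
kernel of
\[ \alpha=d\theta+r^2\,d\varphi . \]
Every chart takes this form on the region $\{a<\pi/2\}$ if we use
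$\sqrt{\tan a}$ as the radius.

On $\{r>0\}$ we may change the angular coordinates $(\theta,\varphi)$ by a
matrix in $\mathrm{SL}_2(\Z)$. This acts linearly on the coefficient vector
$(\cos a,\sin a)$. Up to a positive factor, it therefore turns $\alpha_a$ into
$\alpha_{F\circ a}$, where $F$ is an increasing diffeomorphism of $\R$ with
$F(t+\pi)=F(t)+\pi$. In particular:
\begin{itemize}
\item[($*$)] Whether two angles differ by less than $\pi$, or by exactly $\pi$,
does not depend on the angular coordinates.
\end{itemize}
A chart frames $T$ by the class $\lambda$ of the $\theta$-circles. Replacing
$\varphi$ by $\varphi+k\theta$ gives a chart with framing $\lambda-k\mu$, where
$\mu$ is the meridian.

Now replace $a$ by an angle function $b$ that agrees with $a$ near $r=\delta$.
We need two cases.
\begin{itemize}
\item[(i)] If $b(0)=-\pi$, then $\alpha_b$ is a contact form on the same solid
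torus. This is the \emph{simple Lutz twist}. In the notation of~\cite{dgs05},
$b$ is the polar angle of the curve $(h_1,h_2)$.
\item[(ii)] If $b(0)=-\pi/4$, remove $T$ and insert a new core $T_1$ by
declaring $(\theta_1,r,\varphi_1)$ to be cylindrical coordinates, where
\begin{equation}\label{eq:twist}
\theta_1=\theta-\varphi,\qquad \varphi_1=\varphi .
\end{equation}
We have $\alpha_b=\cos b\,d\theta_1+(\cos b+\sin b)\,d\varphi_1$. At $r=0$ the
first coefficient is positive and the second vanishes. So the contact structure
extends over $T_1$, and the new coordinates form a chart about~$T_1$. We call
this the \emph{partial twist} along the framed knot $(T,\lambda)$. The new
meridian is $\mu+\lambda$.
\end{itemize}
In the terminology of~\cite{conw19}, the partial twist is an inadmissible
transverse $(+1)$-surgery.

Two modifications of a contact manifold inside a region $U$ are called
\emph{equivalent in $U$} if the results are contactomorphic by a map that is the
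identity outside~$U$.

\begin{lem}
{\rm (a)} A chart whose angle function varies by less than $\pi$ is tight.

{\rm (b)} Up to equivalence in $U$, a partial twist depends only on the isotopy
class in $U$ of the framed transverse knot. The same holds for the Lutz twist,
with no framing required.
\end{lem}

\begin{proof}
(a) We have
$\alpha_a=(\cos a+n\sin a)\,d\theta+\sin a\,d(\varphi-n\theta)$. For large
$n\in\Z$ the first coefficient is positive, so the new angle function stays
below~$\pi/2$. Hence the chart embeds in $(S^1\times\R^2,\ker\alpha)$, which is
covered by the standard tight~$\R^3$.

(b) In a fixed chart the admissible functions $b$ form a convex set, so by Gray
stability the choice of $b$ is immaterial. In particular, the twist can be
performed in an arbitrarily thin tube, and only the germ of the chart matters.
By isotopy extension, it remains to compare two charts about the same knot with
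the same framing. (For the Lutz twist, ($*$) lets us adjust the framing.) We may
assume that $\xi=\ker\alpha$ in both.

Let $f$ be the germ of the transition map along the core~$T$. The usual
rescaling of $w$ deforms $f$ into its linearisation
$(\theta,w)\mapsto(g(\theta),A(\theta)w)$. Here $g$ preserves orientation, and
the loop $A$ in $\mathrm{GL}_2^+(\R)$ is contractible because the framings
agree. So there is a path $f_s$ of germs of diffeomorphisms from the identity to
$f$, all preserving $T$ and the oriented and cooriented plane field $\xi|_T$.

The forms $(1-t)\alpha+tf_s^*\alpha$, $t\in[0,1]$, have kernel $\xi$ along $T$,
and their differentials are positive on $\xi|_T$. Hence they are contact forms
near~$T$. For fixed $s$, the vector field in the proof of Gray's theorem
vanishes wherever $\ker f_s^*\alpha=\xi$. Thus it vanishes along $T$, and
identically for $s=0,1$. If $g_s$ denotes its time-one map, then $f_s\circ g_s$
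is a path of germs of contactomorphisms from the identity to~$f$. Cutting off
the contact Hamiltonian of this path, we extend $f$ to a contactomorphism
supported near~$T$. It carries a thin twist in one chart to a twist in the
other.
\end{proof}

\section{The two surgeries}

An oriented Legendrian knot $L$ has a neighbourhood with coordinates $y\in S^1$
and $(x,z)\in\R^2$ in which
\[ \xi=\ker(dz+x\,dy),\qquad L=\{x=z=0\}, \]
and $L$ is oriented by $\partial_y$. Rescaling $(x,z)$ preserves $\xi$, so the
range of $(x,z)$ may be taken as large as we please. Let $C(x,z)$ be the
$y$-circle over $(x,z)$, framed by the neighbouring $y$-circles. On $L=C(0,0)$
and on its Legendrian push-offs $C(0,z)$ this is the contact framing. For $x>0$
the circle $C(x,z)$ is the positive transverse push-off of $C(0,z)$. We always
frame transverse push-offs in this way. We recall three standard facts.

\begin{itemize}
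\item[(A)] Let $N=S^1\times D$, where $D$ is a round disc in the $xz$-plane with
the origin in its interior. The contact vector field $x\partial_x+z\partial_z$
shows that $\partial N$ is convex, with two dividing curves in the class
$\lambda$ of the contact framing. \emph{Contact $(+1)$-surgery} on $L$ replaces
$N$ by a solid torus with meridian $\mu+\lambda$, carrying a tight contact
structure that agrees with $\xi$ near the boundary. This structure is unique up
to isotopy rel boundary (\cite[Theorem~8.2]{kand97},
\cite[Proposition~4.3]{hond00}), and so the surgery is well defined up to
equivalence in the given neighbourhood of~$L$,
cf.~\cite[Proposition~7]{dige01}. The choice of $D$ does not matter: adding the
collar between two such tori preserves tightness, because the backward flow of
the vector field pushes the collar into the smaller solid torus.
\item[(B)] Adding an up-zigzag to $L$ (a negative stabilisation) lowers the
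contact framing by one. It changes the positive transverse push-off only by a
transverse isotopy near~$L$, see~\cite{efm01}. Indeed, in the front of the
push-off the two up-cusps are smoothed, and the resulting bend can be
straightened without creating a downward vertical tangency.
\item[(C)] A diffeomorphism of a solid torus that is the identity on the
boundary is isotopic to the identity rel boundary,
see~\cite[Appendix]{hatc83}. Thus, if surgeries turn a solid torus $U\subset Y$
into a solid torus with the same meridian, they define a contact structure on
$Y$ up to isotopy fixed outside~$U$.
\end{itemize}

The following is the theorem of~\cite{dgs05}. We have no need to present
$(Y,\xi)$ by a surgery diagram.

\begin{thm}
Let $L_1\subset(Y,\xi)$ be an oriented Legendrian knot with positive transverse
push-off~$T$. Form $L_2$ by adding two up-zigzags to a Legendrian push-off
of~$L_1$. Let $U$ be a tubular neighbourhood of $L_1$ in which these
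constructions take place. Then contact $(+1)$-surgery on both components of
$L_1\sqcup L_2$ turns $U$ into a solid torus with the same meridian. The
resulting contact structure $\xi'$ on $Y$ is isotopic, by an isotopy fixed
outside $U$, to the structure $\xi''$ produced by a simple Lutz twist along~$T$.
\end{thm}

We first show that a contact $(+1)$-surgery is a partial twist. Next we check
that the second partial twist may be performed along the core created by the
first. Finally we compose the two.

\vspace{2mm}

(1) \emph{Contact $(+1)$-surgery on an oriented Legendrian knot $L$ is realised
by a partial twist along its framed positive transverse push-off.}

Take $D=\{(x-\frac12)^2+z^2\le1\}$. Then $N=S^1\times D$ has the push-off
$C(1,0)$ as a core, and it misses $C(-1,0)$. On the complement of $C(-1,0)$,
define coordinates $(\theta,w)$ with $w\ne-1$ by the Cayley transformation
\[ x-2iz=\frac{1-w}{1+w},\qquad y=\theta-\arg(1+w). \]
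The $\theta$-circles are the circles $C(x,z)$, with $C(1,0)=\{w=0\}$, and the
region $\{x>0\}$ corresponds to $\{r<1\}$. Writing $1+w=se^{i\psi}$, we have
\[ x=\frac{2\cos\psi}{s}-1,\qquad y=\theta-\psi,\qquad z=\frac{\sin\psi}{s}, \]
and
\[ 1-r^2=2s\cos\psi-s^2,\qquad
r^2\,d\varphi=\operatorname{Im}(\overline w\,dw)=s^2\,d\psi-d(s\sin\psi). \]
Hence
\begin{align*}
s^2(dz+x\,dy)
&=s\cos\psi\,d\psi-\sin\psi\,ds+(2s\cos\psi-s^2)(d\theta-d\psi)\\
&=(1-r^2)\,d\theta+r^2\,d\varphi .
\end{align*}
So, for large $R$, these coordinates embed $N$ in the model chart
$V=(S^1\times D^2_R,\ker\alpha_a)$, where $a$ is the polar angle of the vector
$(1-r^2,r^2)$. The framing of this chart is the given framing $\lambda$ of
$C(1,0)$. Notice that
\begin{equation}\label{eq:angles}
0\le a<3\pi/4,\qquad\text{and}\qquad a<\pi/2\ \text{ for }r<1 .
\end{equation}

Perform the partial twist in a thin tube $\{r\le\delta\}$ in the interior
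of~$N$, and extend its angle function $b$ by $a$ outside that tube. On $V$, the
function $b$ takes values in $[-\pi/4,3\pi/4)$. By ($*$) and part~(a) of the
Lemma, the twisted $V$ is tight, and hence so is the twisted~$N$. The latter is
a solid torus with meridian $\mu+\lambda$, unchanged near its boundary. By~(A),
we have performed a contact $(+1)$-surgery on~$L$.

\vspace{2mm}

(2) Let $L_1'=C(0,z_0)$ be the Legendrian push-off of $L_1$, and let $W$ be a
thin tube about $L_1'$ in which the zigzags are added. After rescaling $(x,z)$
we may assume that $N$ lies in $U$ and misses~$W$. By part~(b) of the Lemma we
may take $T=C(1,0)$. Carry out the surgery on $L_1$ as in~(1). It turns $U$ into
a region $U_1$ containing the new core $T_1$, with the chart~\eqref{eq:twist}.
Write $\lambda_1$ and $\mu_1$ for the framing and the meridian of this chart.

\emph{The framed positive transverse push-off of $L_2$ is transversely isotopic
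in $U_1$ to $(T_1,\lambda_1-2\mu_1)$.}

Indeed, \eqref{eq:twist} gives $\partial_{\theta_1}=\partial_\theta$. So the
$\theta_1$-circles are $T_1$ and the old circles $C(x,z)\ne T$. For $r<1$ they
are positively transverse, because $-\pi/4\le b<\pi/2$ there
by~\eqref{eq:angles}, and hence
\[ \alpha_b(\partial_{\theta_1})=\cos b>0 . \]
Start with the push-off $C(\varepsilon,z_0)$ of $L_1'$, and move it through the
circles $C(x,z)$, $x>0$, to the boundary of the tube $\{r\le\delta\}$. Then move
it radially through $\theta_1$-circles to~$T_1$. Each of these circles is framed
by its neighbours, so this is an isotopy of framed transverse knots ending at
$(T_1,\lambda_1)$. The claim now follows from~(B), applied twice inside~$W$.

\vspace{2mm}

(3) Apply (1) to $L_2$, inside~$W$. By (2) and part~(b) of the Lemma, the
surgery on $L_2$ is equivalent in $U_1$ to a partial twist along $T_1$ in the
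chart $(\theta_1,r,\varphi_1+2\theta_1)$, $r\le\delta$.
By~\eqref{eq:twist}, the angular coordinates about the resulting core are
\[ \theta_2=\theta_1-(\varphi_1+2\theta_1)=-\theta,\qquad
\varphi_2=\varphi_1+2\theta_1=2\theta-\varphi . \]
This substitution is the map
$(\theta,w)\mapsto(-\theta,e^{2i\theta}\,\overline w)$, which is a
diffeomorphism of the whole solid torus, core included. So the two partial
twists give back the original tube $\{r\le\delta\}$, and with it $U$ and~$Y$.

In the original coordinates, the final contact structure on this tube is defined
by $\alpha_c$, where $c$ is an angle function equal to $a$ near $r=\delta$. The
first twist lowered the angle at $r=0$ to $-\pi/4$. By~($*$), the second lowered
it further by less than $\pi$, so
\[ -5\pi/4<c(0)<-\pi/4 . \]
Since $(\theta_2,r,\varphi_2)$ is a chart, the form
$\cos c(0)\,d\theta+\sin c(0)\,d\varphi$ is a positive multiple of
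$d\theta_2=-d\theta$. Therefore $c(0)=-\pi$, and we have performed a simple Lutz
twist along~$T$.

Thus $(Y,\xi')$ and $(Y,\xi'')$ are contactomorphic by a map that is the
identity outside~$U$. By~(C), this map is isotopic to the identity through such
maps, and the theorem is proved.\qed

\begin{rem}
The computation shows why two zigzags are needed. With $k$ up-zigzags, step~(3)
gives $\theta_2=(1-k)\theta+(k-2)\varphi$, so the original meridian is recovered
precisely for $k=2$. Reversing the orientation of $L_1$ exchanges up- and
down-zigzags, as well as the two transverse push-offs. Hence two down-zigzags
give the Lutz twist along the negative transverse push-off, as noted
in~\cite{dgs05}.
\end{rem}

\end{document}
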